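\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wH}{\widetilde H}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

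\begin{document}

\title{\bf Unitary equivalence between self-adjoint extensions and their parameters: arbitrary Weyl functions and absence of gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
If the Weyl function of a boundary triplet has the form $(m(z)-T)/n(z)$, then, by a theorem of Pankrashkin, an operator Stieltjes integral of the $\gamma$-field makes the associated self-adjoint extension unitarily equivalent to a function of $T$ in the gaps of a reference operator. We remove each of the two hypotheses. For an arbitrary Weyl function we parametrize the parts of all self-adjoint extensions in a gap by operators in the boundary space, so that each part is unitarily equivalent to its parameter through an integral of the same kind. On every compact subinterval of the gap the same property is achieved by a homeomorphism between all extensions and all self-adjoint relations. For the special Weyl functions we drop the gap and describe the extension on the whole real line, with its multiplicities and spectral types. Direct sums and metric graphs serve as illustrations.
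\end{abstract}

\section{Introduction}

Let $S$ be a closed densely defined symmetric operator with equal non-zero deficiency indices in a separable Hilbert space $\cH$, and let $(\cG,\Gamma,\Gamma')$ be a boundary triplet for $S$. This means that $(\Gamma,\Gamma'):\dom S^*\to\cG\oplus\cG$ is linear and surjective and that
\[
\langle f,S^*g\rangle-\langle S^*f,g\rangle=\langle\Gamma f,\Gamma'g\rangle-\langle\Gamma'f,\Gamma g\rangle,\qquad f,g\in\dom S^*.
\]
The self-adjoint extensions $\wH$ of $S$ correspond bijectively to the self-adjoint relations $\{(\Gamma f,\Gamma'f):f\in\dom\wH\}$ in $\cG$. Two of them are $H^0:=S^*\uhr\ker\Gamma$ and $H:=S^*\uhr\ker\Gamma'$. For $z\notin\spec H^0$ one defines the $\gamma$-field $\gamma(z):=(\Gamma\uhr\ker(S^*-z))^{-1}$, an isomorphism of $\cG$ onto $\ker(S^*-z)$, and the Weyl function $M(z):=\Gamma'\gamma(z)$. They are holomorphic and satisfy \cite{DM,BGP}
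\begin{gather}
M(z)-M(\bar\zeta)=(z-\bar\zeta)\gamma(\zeta)^*\gamma(z),\qquad \Gamma'(H^0-z)^{-1}=\gamma(\bar z)^*,\label{eq-M}\\
f=\gamma(z)\Gamma f+(H^0-z)^{-1}(S^*-z)f,\qquad f\in\dom S^*.\label{eq-dec}
\end{gather}
We write $E_A$ for the spectral measure of a self-adjoint operator or relation $A$, and $A_\Omega$ for the part of $A$ in $\ran E_A(\Omega)$.

One would like to identify a part of an extension with an operator acting in the smaller space $\cG$. This has been done under two hypotheses:
\begin{itemize}
\item[(G)] there is an open interval $J=(a,b)\subset\RR\setminus\spec H^0$;
\item[(F)] $M(z)=\big(m(z)-T\big)/n(z)$ with scalar holomorphic functions $m$, $n$ and a bounded self-adjoint operator $T$ in $\cG$.
\end{itemize}
The spectral types of $H$ in $J$ were related to those of $T$ in \cite{BGP}. A unitary equivalence was obtained in \cite{ABMN} for constant $n$ and in \cite{P12} for general $n$. The most precise result is the following one; see \cite{LP} for its use on graphs.

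\begin{theorem}[Pankrashkin \cite{P13}]\label{th-P}
Assume \textup{(G)} and \textup{(F)}, with $m,n$ holomorphic and real on $J$ and $n\neq0$ on $J$. On $J\cap m^{-1}([\min\spec T,\max\spec T])$ the function $m$ is injective and $n/m'>0$. The improper Riemann--Stieltjes integral
\[
U^0=\int_J\sqrt{\frac{n(\lambda)}{m'(\lambda)}}\,\gamma(\lambda)\,dE_T\big(m(\lambda)\big)
\]
is a unitary map of $\ran E_T(m(J))$ onto $\ran E_H(J)$, and $H_J=U^0R^0(U^0)^*$ with $R^0:=m^{-1}(T_{m(J)})$.
\end{theorem}

An extension to more general Weyl functions is suggested in \cite{P13}. We show that either hypothesis can be dropped. Our results are as follows (Theorems \ref{th-gap}, \ref{th-homeo} and \ref{th-nogap}).
\begin{itemize}
\item Assume only (G). We construct a bijection between the parts $\wH_J$ of all self-adjoint extensions and all self-adjoint operators $R$ in closed subspaces of $\cG$ with $E_R(J)=\Id$, such that
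\[
\wH_J=URU^*,\qquad U=\int_J\gamma(\lambda)\,K\,dE_R(\lambda).
\]
The operator $K$ is computed from $R$ by geometrically convergent iterations. The bijection respects symmetries. Under (F) it assigns $R^0$ and $U^0$ to $H$.
\item Assume only (G), and let $I\subset J$ be a segment. There is a homeomorphism $\Lambda\mapsto\wH(\Lambda)$ from the set of all self-adjoint relations in $\cG$ onto the set of all self-adjoint extensions such that $\wH(\Lambda)_I$ is unitarily equivalent to $\Lambda_I$, through an integral of the same form.
\item Assume only (F). We describe $H$ on the whole real line, which splits into three sets. On the first, the formula of Theorem \ref{th-P} holds piecewise, with boundary values. On the second, $m(H)$ is an infinite multiple of a part of $T$. On the third, $H$ depends on $T$ only through the ends of $\spec T$ and three dimensions.
\end{itemize}
In the first two results the gap is necessary, the second one is false with $J$ in place of $I$, and the usual linear parameter cannot serve unless $M$ is scalar (Remark \ref{rem-sharp}). The bijection in the first result depends on a partition of $J$. We do not know whether it can be chosen continuous on the whole gap.

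For general Weyl functions the closest earlier results are two. Langer, Markus and Matsaev \cite{LMM} construct an ``inner linearization'' of a self-adjoint analytic operator function. In our setting it represents the part of one given extension in a segment, whose ends lie in the resolvent set, by an operator in a subspace of $\cG$. Brasche \cite{B04} proved that, for infinite deficiency indices, every unitary equivalence class occurs as some $\wH_J$. Theorem \ref{th-gap} turns this existence statement into a parametrization. We borrow from \cite{BNW,ABN} the device of splitting off a self-adjoint part of $S^*$. The normalization by a polar decomposition is that of des Cloizeaux's effective Hamiltonians \cite{dC}, and the proof of Theorem \ref{th-homeo} is modelled on Kato's adiabatic transport \cite{Kato}. Inside $\spec H^0$, the absolutely continuous spectrum was studied in \cite{ABMN} for constant $n$ and in \cite{MN} for other classes of extensions. Our treatment of the gapless case uses the ideas of spectral averaging and Poltoratski's theorem \cite{Pol,JL}; the latter was applied to multiplicities of coupled operators in \cite{SW}.

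\section{Basic formula in a gap}\label{sec-basic}

In Sections \ref{sec-basic}--\ref{sec-homeo} we assume (G) only. For $f\in\dom S^*$ put
\[
q(f):=\begin{cases}
\langle(S^*-a)f,(S^*-b)f\rangle,&J\text{ bounded},\\
\langle f,(S^*-b)f\rangle,&a=-\infty,\\
\langle f,(a-S^*)f\rangle,&b=+\infty.
\end{cases}
\]
By Krein's theorem \cite{Krein}, a densely defined symmetric operator has a self-adjoint extension without spectrum in $J$ if and only if its form $q$ is non-negative on its domain. We then call $J$ a \emph{gap} of this operator.

For a Hilbert space $\cG'$ and a Borel set $\Omega\subset J$, let $\cR(\cG',\Omega)$ be the set of self-adjoint operators $R$ acting in closed subspaces $\cK(R)\subset\cG'$ and satisfying $E_R(\Omega)=\Id$. The zero subspace is allowed. Put
\[
\cA(S,\Omega):=\{A\in\cR(\cH,\Omega):\ A\subset S^*\}.
\]
For $A\in\cA(S,J)$ the spectral theorem gives
\begin{equation}\label{eq-qneg}
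q(f)<0\quad\text{for } 0\ne f\in\dom A.
\end{equation}

\begin{lemma}\label{lem-int}
Let $R\in\cR(\cG,J)$, and let $U:\cK(R)\to\cH$ be an isometry such that the operator $URU^*$ in $\ran U$ is a restriction of $S^*$. Then $K:=\Gamma U$ is injective on $\dom R$, and for every segment $I\subset J$
\[
UE_R(I)=\int_I\gamma(\lambda)K\,dE_R(\lambda),\qquad
\Gamma'UE_R(I)=\int_I M(\lambda)K\,dE_R(\lambda),
\]
the Riemann--Stieltjes sums converging in norm. In particular, $U$ is the strongly convergent improper integral $\int_J\gamma(\lambda)K\,dE_R(\lambda)$.
\end{lemma}

\begin{proof}
Split $I$ into disjoint intervals $\Delta_j$ of length at most $\delta$ and pick $\lambda_j\in\overline{\Delta_j}$. By \eqref{eq-dec},
\begin{equation}\label{eq-sum}
UE_R(I)-\sum_j\gamma(\lambda_j)KE_R(\Delta_j)=\sum_j(H^0-\lambda_j)^{-1}U(R-\lambda_j)E_R(\Delta_j).
\end{equation}
Applied to a vector $h$, the right-hand side has norm at most
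\[
\mathrm{const}\sum_j|\Delta_j|\,\|E_R(\Delta_j)h\|\le\mathrm{const}\,\sqrt{\delta|I|}\,\|h\|.
\]
This proves the first formula. For the second, apply $\Gamma'$ to \eqref{eq-sum}. By \eqref{eq-M} the resolvents turn into $\gamma(\lambda_j)^*$, and the same bound holds. Finally, if $Kh=0$, then $Uh\in\dom H^0$, so $q(Uh)\ge0$, and \eqref{eq-qneg} forces $h=0$.
\end{proof}

\section{Unitary equivalence on the whole gap}\label{sec-gap}

The next three lemmas do not involve the triplet. They hold for every closed densely defined symmetric operator $S$ with gap $J$. The first one is essentially known \cite{BNW,ABN}.

\begin{lemma}\label{lem-red}
Let $A\in\cA(S,J)$, let $P$ be the orthogonal projection onto $\cK(A)$, and let $S_A$ be the closure of $S^*\uhr(1-P)\dom S$.
\begin{itemize}
\item[\rm(a)] $S_A$ is a densely defined symmetric operator in $\cK(A)^\perp$ with gap $J$. Its adjoint is the restriction of $S^*$ to the vectors $g$ with $g,S^*g\in\cK(A)^\perp$.
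\item[\rm(b)] The self-adjoint extensions of $S$ with $\wH_J=A$ are the operators $A\oplus H'$, where $H'$ is a self-adjoint extension of $S_A$ without spectrum in $J$.
\end{itemize}
In particular, $\cA(S,J)$ is the set of all operators $\wH_J$.
\end{lemma}

\begin{proof}
For $f\in\dom S$ and $g\in\dom A$ we have $\langle Sf,g\rangle=\langle f,Ag\rangle$. Hence $Pf\in\dom A$ and $APf=PSf$. So $f':=(1-P)f$ lies in $\dom S^*$, and $S^*f'=(1-P)Sf$. The number $\langle f',S^*f'\rangle=\langle f,Sf\rangle-\langle Pf,APf\rangle$ is real, and $q(f')=q(f)-q(Pf)\ge0$ by \eqref{eq-qneg}. For $g,h\in\cK(A)^\perp$ we have $\langle S_Af',g\rangle=\langle Sf,g\rangle$ and $\langle f',h\rangle=\langle f,h\rangle$, which identifies $S_A^*$. This proves (a). For (b), note that $A\oplus H'$ extends $S$ exactly when $H'$ extends $S_A$.
\end{proof}

\begin{lemma}\label{lem-proj}
For $c,c'\in J$ the orthogonal projection from $\ker(S^*-c)$ to $\ker(S^*-c')$ is an isomorphism.
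\end{lemma}

\begin{proof}
Let $H'$ be a self-adjoint extension without spectrum in $J$. The operator $Q=(H'-c')(H'-c)^{-1}$ is bounded and positive definite, and it maps $\ker(S^*-c')$ onto $\ker(S^*-c)$. Its compression to $\ker(S^*-c')$ is positive definite, hence invertible. This compression is $Q$ followed by the projection in question.
\end{proof}

\begin{lemma}\label{lem-loc}
Let $c\in J$, $d:=\dist(c,\RR\setminus J)$, and let $I\subset[c-d/2,c+d/2]$ be an interval. Let $W:\cG'\to\cH$ be an isometry with range $\ker(S^*-c)$. For each $R\in\cR(\cG',I)$ there is a unique isometry $V:\cK(R)\to\cH$ such that
\begin{equation}\label{eq-V}
S^*V=VR,\qquad W^*V\text{ is a non-negative operator in }\cK(R).
\end{equation}
The operator $W^*V$ is invertible in $\cK(R)$, and $R\mapsto VRV^*$ is a bijection of $\cR(\cG',I)$ onto $\cA(S,I)$.
\end{lemma}

\begin{proof}
Put $\Pi:=WW^*$ and $C:=(1-\Pi)(H'-c)^{-1}$, with $H'$ as in the previous proof. Then $\|C\|\le1/d$. The equation $(S^*-c)f=g$ means that $f-(H'-c)^{-1}g\in\ker(S^*-c)$, that is,
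\begin{equation}\label{eq-C}
(1-\Pi)f=Cg.
\end{equation}
Thus a bounded $V$ satisfies $S^*V=VR$ if and only if $(1-\Pi)V=Z$, where $Z=Z(V):=CV(R-c)$. In that case $V=W(W^*V)+Z$, and the two terms have orthogonal ranges. So the isometries satisfying \eqref{eq-V} are the fixed points, in the closed unit ball, of the map
\begin{equation}\label{eq-fix}
\Psi(V):=W(1-Z^*Z)^{1/2}+Z.
\end{equation}
On this ball $\|Z\|\le1/2$, and $\Psi(V)$ is an isometry. For two points $V,V'$ of the ball we have
\[
\|Z^*Z-Z'^*Z'\|\le\|Z-Z'\|\le\tfrac12\|V-V'\|.
\]
On operators bounded below by $3/4$ the square root is Lipschitz with constant $1/\sqrt3$. By the orthogonality of the ranges,
\[
\|\Psi(V)-\Psi(V')\|^2\le\big(\tfrac13+1\big)\|Z-Z'\|^2\le\tfrac13\|V-V'\|^2 .
\]
Hence $\Psi$ has a unique fixed point $V$, the limit of the iterations of \eqref{eq-fix}. Moreover, $W^*V=(1-Z^*Z)^{1/2}$ is invertible.

Conversely, let $A\in\cA(S,I)$. By \eqref{eq-C}, $\|(1-\Pi)f\|\le\|f\|/2$ on $\cK(A)$. So $W^*$ is an isomorphism of $\cK(A)$ onto a closed subspace $\cK\subset\cG'$. It has a unique factorization $YV^*$, with $Y\ge0$ in $\cK$ and $V:\cK\to\cK(A)$ unitary. Therefore $R:=V^*AV$ is the unique preimage of $A$.
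\end{proof}

We now combine these local bijections. Fix a partition of $J$ into intervals $I_1,I_2,\dots$ and points $c_k\in J$ such that
\[
|\lambda-c_k|\le\tfrac12\dist(c_k,\RR\setminus J)\quad\text{for }\lambda\in I_k,
\]
and such that each compact subset of $J$ meets finitely many $I_k$. For $c\in J$ the operator $M'(c)=\gamma(c)^*\gamma(c)$ is positive definite, and
\[
W(c):=\gamma(c)M'(c)^{-1/2}
\]
is an isometry of $\cG$ onto $\ker(S^*-c)$. Start with $S_1:=S$, $\cG_1:=\cG$ and $W_1:=W(c_1)$.

At step $k$ we have an operator $S_k$ with gap $J$, a closed subspace $\cG_k\subset\cG$, and an isometry $W_k$ of $\cG_k$ onto $\ker(S_k^*-c_k)$. Lemma \ref{lem-loc} gives a bijection
\begin{equation}\label{eq-step}
\cR(\cG_k,I_k)\ni R_k\mapsto A_k=V_kR_kV_k^*\in\cA(S_k,I_k).
\end{equation}
Once such a pair is chosen, put $S_{k+1}:=(S_k)_{A_k}$ and $\cG_{k+1}:=\cG_k\ominus\cK(R_k)$. Since $W_k^*\cK(A_k)=\cK(R_k)$, Lemma \ref{lem-red}(a) gives
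\[
\ker(S_{k+1}^*-c_k)=\ker(S_k^*-c_k)\cap\cK(A_k)^\perp=W_k\cG_{k+1}.
\]
Define $W_{k+1}$ as $W_k\uhr\cG_{k+1}$ followed by the unitary polar factor of the orthogonal projection from $\ker(S_{k+1}^*-c_k)$ to $\ker(S_{k+1}^*-c_{k+1})$. This is possible by Lemma \ref{lem-proj}.

Given $R\in\cR(\cG,J)$, run this procedure with $R_k:=R_{I_k}$ and put
\[
U:=\bigoplus_kV_k,\qquad A(R):=\bigoplus_kA_k=URU^*,\qquad K:=\Gamma U\uhr\dom R.
\]

\begin{theorem}\label{th-gap}
Let $J$ be any open interval without spectrum of $H^0$, bounded or not, and let the Weyl function be arbitrary.
\begin{itemize}
\item[\rm(a)] The map $R\mapsto A(R)$ is a bijection of $\cR(\cG,J)$ onto the set of the parts $\wH_J$ of all self-adjoint extensions of $S$. We call $R$ the parameter of $\wH$ if $\wH_J=A(R)$.
\item[\rm(b)] If $\wH$ has parameter $R$, then $U=\int_J\gamma(\lambda)K\,dE_R(\lambda)$ is unitary from $\cK(R)$ onto $\ran E_{\wH}(J)$, and $E_{\wH}(\Omega)=UE_R(\Omega)U^*$ for all Borel sets $\Omega\subset J$.
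\item[\rm(c)] If $\cK(R)=\cG$ and $\spec R$ is a compact subset of $J$, then $K$ is invertible, and exactly one extension has parameter $R$. It is given by
\[
\Gamma'f=\Theta\Gamma f,\qquad \Theta=\Big(\int_JM(\lambda)K\,dE_R(\lambda)\Big)K^{-1}.
\]
\item[\rm(d)] Let $\tilde v$ and $v$ be unitary operators in $\cH$ and $\cG$ with $\tilde vS=S\tilde v$ and $\Gamma\tilde v=v\Gamma$. Then $A(vRv^*)=\tilde vA(R)\tilde v^*$.
\item[\rm(e)] Under the assumptions of Theorem \ref{th-P} the parameter of $H$ is $R^0$, and $U=U^0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The elements of $\cR(\cG,J)$ are the orthogonal sums of sequences $R_k\in\cR(\cG_k,I_k)$. By Lemma \ref{lem-red}(a), $\cA(S_k,I_k)$ consists of those elements of $\cA(S,I_k)$ whose space is orthogonal to $\cK(A_1),\dots,\cK(A_{k-1})$. Since $S^*$ is closed, the elements of $\cA(S,J)$ are therefore the orthogonal sums of sequences $A_k\in\cA(S_k,I_k)$. The data $S_k,\cG_k,W_k$ depend only on the previous steps, so the maps \eqref{eq-step} match the two kinds of sequences bijectively. Lemma \ref{lem-red} completes the proof of (a), and (b) follows from Lemma \ref{lem-int}.

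(c) Put $A:=A(R)$. For large $k$ we have $\cG_k=\{0\}$ and $S_k=S_A$, the two operators having the same adjoint. Hence $\ker(S_A^*-c_k)=\{0\}$. As $J$ is a gap of $S_A$, this operator is self-adjoint, and $\wH=A\oplus S_A$ is unique.

Choose $c\in J$ with $\|(H^0-c)^{-1}\|\,\|R-c\|<1$. One can take the midpoint of $J$ if $J$ is bounded, and otherwise the point of $\spec R$ farthest from the finite end of $J$. By \eqref{eq-dec} the operator
\[
U^*\gamma(c)K=1-U^*(H^0-c)^{-1}U(R-c)
\]
is invertible. Also $U^*\gamma(c)$ is injective, because $\ker(S_A^*-c)=\{0\}$. So $U^*\gamma(c)$ and $K$ are invertible. The boundary relation of $\wH$ contains the graph of the everywhere defined operator $\Gamma'UK^{-1}$, and, being self-adjoint, coincides with it. Now use Lemma \ref{lem-int}.

(d) We have $\tilde v\gamma(c)=\gamma(c)v$, hence $\tilde vW_1=W_1v$. Every subsequent object is uniquely determined by $S$, $W_1$ and $R$.

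(e) By \eqref{eq-M}, $\gamma(c)^*\gamma(c')$ is the mean value of $M'$ between $c$ and $c'$. Under (F) it is thus a positive definite function of $T$, and so is $W(c)^*W(c')$. The Riemann sums for $U^0$ then show that $W(c)^*U^0$ acts as a positive definite function of $T$ on each $\ran E_{R^0}(I_k)$. These spaces are spectral subspaces of $T$.

Run the procedure with $R=R^0$, and suppose that $V_j$ is a restriction of $U^0$ and $W_j=W(c_j)\uhr\cG_j$ for $j<k$. Then $\ker(S_k^*-c)=W(c)\cG_k$ for all $c\in J$. The positivity of $W(c_k)^*W(c_{k-1})$ gives $W_k=W(c_k)\uhr\cG_k$. Hence $U^0\uhr\cK(R_k)$ satisfies \eqref{eq-V} and equals $V_k$. By induction $U=U^0$, and $A(R^0)=H_J$.
\end{proof}

\section{A continuous parametrization}\label{sec-homeo}

We first show that a family of unitary operators keeps its part in an arc if the compression of its derivative to a larger arc vanishes.

\begin{lemma}\label{lem-lax}
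Let $u_s$, $0\le s\le1$, be a family of unitary operators which is $C^1$ in norm. Let $I,I'\subset\TT$ be closed arcs, with $I$ in the interior of $I'$, and assume that $1_{I'}(u_s)\,\dot u_s\,1_{I'}(u_s)=0$ for all $s$. Then there is a unitary $Q$ such that $\varphi(u_1)=Q\varphi(u_0)Q^*$ for all bounded Borel functions $\varphi$ vanishing outside $I$.
\end{lemma}

\begin{proof}
We omit the index $s$. For $\kappa\in C^\infty(\TT^2)$, $\kappa(x,y)=\sum\kappa_{jk}x^jy^k$, and a bounded operator $N$ put $\kappa[N]:=\sum\kappa_{jk}u^jNu^k$. Then $(\kappa\kappa')[N]=\kappa[\kappa'[N]]$. For $\varphi\in C^\infty(\TT)$ we have
\[
\frac{d}{ds}\varphi(u)=\varphi^{[1]}[\dot u],\qquad \varphi^{[1]}(x,y):=\frac{\varphi(x)-\varphi(y)}{x-y},
\]
as one checks on monomials.

Choose smooth real functions $\chi_1,\chi_2$ such that $\chi_1=1$ on an open arc $O\supset I$, $\chi_2=1$ near $\supp\chi_1$, and $\supp\chi_2\subset I'$. Put
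\[
\eta(x,y):=\chi_1(x)\big(1-\chi_2(y)\big)+\big(1-\chi_2(x)\big)\chi_1(y),\qquad
\kappa(x,y):=\frac{\eta(x,y)}{y-x}.
\]
The function $\kappa$ is smooth, since $\eta$ vanishes near the diagonal. Let $\Xi:=\kappa[\dot u]$. From $\overline{\kappa(y,x)}=xy\,\kappa(x,y)$ and $\dot u^*=-u^{-1}\dot uu^{-1}$ we get $\Xi^*=-\Xi$.

Let $\varphi\in C_c^\infty(O)$. Then $[\Xi,\varphi(u)]=(\varphi^{[1]}\eta)[\dot u]$. Wherever $\varphi^{[1]}\ne0$, one of the points $x,y$ lies in $O$, and then $1-\eta=\chi_2(x)\chi_2(y)$. Hence
\[
\frac{d}{ds}\varphi(u)-[\Xi,\varphi(u)]=\varphi^{[1]}\big[\chi_2(u)\,\dot u\,\chi_2(u)\big]=0.
\]
The solution of $\dot Q_s=\Xi_sQ_s$, $Q_0=1$, is unitary, and $Q_s^*\varphi(u_s)Q_s$ is constant. So the spectral measures of $Q_1^*u_1Q_1$ and $u_0$ agree on $O$.
\end{proof}

\begin{theorem}\label{th-homeo}
Let $I\subset J$ be a segment, and let the Weyl function be arbitrary. There is a bijection $\Lambda\mapsto\wH(\Lambda)$ from the set of all self-adjoint relations in $\cG$ onto the set of all self-adjoint extensions of $S$, which is a homeomorphism for the norm resolvent topologies, such that
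\[
\wH(\Lambda)_I=U\Lambda_IU^*,\qquad U=\int_I\gamma(\lambda)K\,dE_\Lambda(\lambda).
\]
Here $U$ is unitary from $\ran E_\Lambda(I)$ onto $\ran E_{\wH(\Lambda)}(I)$, and $K=\Gamma U$.
\end{theorem}

\begin{proof}
After shrinking $J$ and an affine change of the spectral variable we may assume that $J=(-1,1)$. Identify $\cG$ with $\cN:=\ker S^*$ by means of $W(0)$. Let $\Pi$ be the orthogonal projection onto $\cN$, and put $B:=(H^0)^{-1}$ and $C:=(1-\Pi)B$. Then $\|C\|\le\|B\|\le1$.

For $0\le s\le1$ let $\cX_s$ be the set of relations $G=sB+(D\oplus0)$, where $D$ is a self-adjoint relation in $\cN$ and $0$ is the zero operator in $\cN^\perp$. A self-adjoint relation extends $S$ if and only if its inverse extends $S^{-1}=B\uhr\cN^\perp$. So the inverses of the elements of $\cX_1$ are the self-adjoint extensions of $S$. The inverses of the elements of $\cX_0$ are the relations $\Lambda\oplus(\{0\}\times\cN^\perp)$, with $\Lambda=D^{-1}$ an arbitrary self-adjoint relation in $\cN$.

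We encode a self-adjoint relation $G$ by the unitary operator $u:=1-2i(G+i)^{-1}$. It is obtained by applying the function $\lambda\mapsto(1-i\lambda)/(1+i\lambda)$ to $G^{-1}$. We use this function to identify $\RR\cup\{\infty\}$ with $\TT$. The norm resolvent topology for $G^{-1}$ is the norm topology for $u$.

Take a segment $I'\subset(-1,1)$ containing $I$ in its interior. Take a real $\psi\in C_c^\infty(\RR)$ with $\psi(\lambda)=\lambda$ on $I'$ and $\sup|\psi|<1$. For any self-adjoint relation $G$ in $\cH$ put
\[
Y:=\big(1-sC\psi(G^{-1})\big)^{-1}\Pi,\qquad N(s,G):=B-Y^*BY.
\]
Since $\psi(G^{-1})$ is a smooth function of $u$, its Fourier series shows that it is Lipschitz in $u$. So $N$ is self-adjoint, bounded, and Lipschitz in $(s,u)$. Consider the equation
\begin{equation}\label{eq-flow}
\dot G_s=N(s,G_s),\qquad 0\le s\le1,
\end{equation}
in which the unknown is a bounded self-adjoint perturbation of the initial value. By the resolvent identity the right-hand side is globally Lipschitz in this perturbation. Hence \eqref{eq-flow} has a unique solution for any value prescribed at $s=0$ or at $s=1$. The corresponding unitary operators satisfy
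\begin{equation}\label{eq-udot}
\dot u_s=\tfrac1{2i}(1-u_s)\,N(s,G_s)\,(1-u_s),
\end{equation}
and by Gronwall's inequality $u_0\mapsto u_1$ is Lipschitz together with its inverse. Because $N-B=\Pi(N-B)\Pi$, a solution starting in $\cX_0$ or ending in $\cX_1$ has $G_s\in\cX_s$ for all $s$. Thus $\Lambda\mapsto\wH(\Lambda):=G_1^{-1}$, where $G_0=\Lambda^{-1}\oplus0$, is a homeomorphism between the required sets.

Let $G\in\cX_s$, $E:=E_{G^{-1}}(I')$, $f\in\ran E$ and $g:=\psi(G^{-1})f$. Then $(g,f)\in G$, so $f-sBg\in\cN$. This gives $\Pi f=f-sCg$, that is, $Yf=f$. Hence $E\,N(s,G)\,E=0$. By \eqref{eq-udot}, Lemma \ref{lem-lax} applies and gives a unitary $Q$ carrying $\Lambda_I$ to $\wH(\Lambda)_I$. Take $U:=Q\uhr\ran E_\Lambda(I)$ and use Lemma \ref{lem-int}.
\end{proof}

\begin{remark}\label{rem-sharp}
(i) The gap is necessary. If Theorem \ref{th-gap}(a) holds for an open interval $J$, the parameter acting in the zero space corresponds to an extension without spectrum in $J$. The same argument applies to the interior of $I$ in Theorem \ref{th-homeo}.

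(ii) In Theorem \ref{th-homeo} one cannot replace $I$ by $J$, even if continuity is not required. Take the minimal operator $-i\,d/dx$ on $(0,2\pi)$ and $J=(0,1)$. Only the periodic extension has no spectrum in $J$, while infinitely many $\Lambda\in\RR\cup\{\infty\}$ lie outside $J$. This is why Theorem \ref{th-gap} parametrizes the parts $\wH_J$.

(iii) A change of parameter is unavoidable. Suppose that the spectrum in $J$ of the extension $\Gamma'f=\Theta\Gamma f$ depends only on the unitary equivalence class of the bounded self-adjoint operator $\Theta$. This spectrum is $\{\mu\in J:0\in\spec(\Theta-M(\mu))\}$, see \cite{DM}, and for $\Theta=M(\lambda)$ it is $\{\lambda\}$. So $vM(\lambda)v^*-M(\mu)$ is invertible for all unitary $v$ and all $\mu<\lambda$ in $J$. It is positive, since it is so for $v=1$ and the unitary group is connected. Letting $\mu\to\lambda$ gives $vM(\lambda)v^*\ge M(\lambda)$ for all $v$. Hence $M(\lambda)$ is a multiple of the identity.
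\end{remark}

\section{Unitary equivalence without a gap}\label{sec-nogap}

We now assume only that (F) holds for $\Im z>0$, and we extend $m,n$ to $\Im z<0$ by reflection. Put $\alpha:=\min\spec T$ and $\beta:=\max\spec T$. If $T$ is a multiple of the identity, we rewrite $M$ with $n=1$ and take for $[\alpha,\beta]$ any non-degenerate segment containing $\spec T$.

We also assume that $S$ is simple, i.e.\ that the ranges of $\gamma(z)$, $z\notin\RR$, span a dense subspace. This is no restriction: the orthogonal complement of these ranges reduces $S$, and on it $S=H=H^0$.

For $t\in[\alpha,\beta]$ put
\[
\mu_t(z):=\frac{m(z)-t}{n(z)},\qquad F_t(z):=-\frac1{\mu_t(z)}.
\]
For $\Im z>0$ the operator $\Im M(z)$ is positive definite. So $\Im\mu_t(z)>0$ for $t\in\spec T$, and by convexity for all $t\in[\alpha,\beta]$. Thus $F_t$ is a Nevanlinna function,
\[
F_t(z)=a_t+b_tz+\int\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)d\sigma_t(\lambda).
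\]
The measures $\sigma_t$ depend vaguely continuously on $t$, and $\int(1+\lambda^2)^{-1}d\sigma_t\le\Im F_t(i)$ is bounded in $t$.

Write $m(\lambda):=\lim_{\eps\to0+}m(\lambda+i\eps)$ where this limit exists, and define the Borel sets
\[
X:=\{\lambda\in\RR:\ m(\lambda)\text{ exists and lies in }[\alpha,\beta]\},\qquad X_t:=\{\lambda\in X:\ m(\lambda)=t\}.
\]
The substitute for $n/m'$ is the locally bounded Borel function
\[
w(\lambda):=\sigma_{m(\lambda)}(\{\lambda\})=\lim_{\eps\to0+}\frac{i\eps\,n(\lambda+i\eps)}{m(\lambda+i\eps)-m(\lambda)},\qquad\lambda\in X.
\]

We use the following facts on non-zero Nevanlinna functions $F,\Phi$ with measures $\sigma_F,\sigma_\Phi$; see \cite{Jak,JL}. All limits are taken at $\lambda+i\eps$ as $\eps\to0+$, and $p$ denotes the density of the $\sigma_\Phi$-absolutely continuous part of $\sigma_F$.
\begin{itemize}
\item[(N1)] Lebesgue almost everywhere $F$ has a finite non-zero limit, whose imaginary part is $\pi\,d\sigma_F/d\lambda$.
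\item[(N2)] $\Im F/\Im\Phi\to p(\lambda)$ for $\sigma_\Phi$-almost all $\lambda$.
\item[(N3)] (Poltoratski \cite{Pol}) $F/\Phi\to p(\lambda)$ almost everywhere with respect to the singular part of $\sigma_\Phi$.
\end{itemize}
The last two are usually stated for finite measures $\sigma_F\ll\sigma_\Phi$. The above form follows by restricting the measures to a bounded interval and comparing both with their sum.

\begin{lemma}\label{lem-meas}
Let $t\in[\alpha,\beta]$.
\begin{itemize}
\item[\rm(a)] $\sigma_t(X\setminus X_t)=0$.
\item[\rm(b)] On $\RR\setminus X$ one has $\sigma_t\ll\sigma_s$ for every $s\in(\alpha,\beta)$.
\item[\rm(c)] The limit $n(\lambda+i0)$ is finite and non-zero for almost all $\lambda\in X$, and
\[
\int_\alpha^\beta\sigma_s(\Omega)\,ds=\int_\Omega|n(\lambda+i0)|\,d\lambda\quad\text{for Borel sets }\Omega\subset X.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta(s):=\min(s-\alpha,\beta-s)/(\beta-\alpha)$. As $\mu_s$ is affine in $s$, we have $\Im\mu_s\ge\delta(s)(\Im\mu_\alpha+\Im\mu_\beta)\ge\delta(s)\Im\mu_t$. Hence, for $\Im z>0$,
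\begin{equation}\label{eq-ratio}
\frac{\Im F_s(z)}{\Im F_t(z)}\ge\delta(s)\Big|\frac{m(z)-t}{m(z)-s}\Big|^2.
\end{equation}
By (N2), the left-hand side has a finite limit $p_s(\lambda)$ for $\sigma_t$-almost all $\lambda$, and $\sigma_s\ge p_s\sigma_t$. If $s\in(\alpha,\beta)$, $s\neq t$ and $p_s(\lambda)=0$, then \eqref{eq-ratio} gives $\lambda\in X_t$. This proves (b).

Let $\Omega\subset X\setminus X_t$ be a bounded Borel set. By \eqref{eq-ratio} and Tonelli's theorem,
\[
\infty>\int_\alpha^\beta\sigma_s(\Omega)\,ds\ge\int_\Omega|m(\lambda)-t|^2\int_\alpha^\beta\frac{\delta(s)\,ds}{|m(\lambda)-s|^2}\,d\sigma_t(\lambda).
\]
The inner integral diverges for every value $m(\lambda)\in[\alpha,\beta]$, including the endpoints. So $\sigma_t(\Omega)=0$, which is (a).

For (c), note that $\bar\sigma:=\int_\alpha^\beta\sigma_s\,ds$ is the measure of the Nevanlinna function
\[
\Phi:=\int_\alpha^\beta F_s\,ds=n\ell,\qquad \ell:=\log\frac{\beta-m}{\alpha-m}\quad\text{(principal branch)}.
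\]
At each point of $X^\circ:=X\setminus(X_\alpha\cup X_\beta)$ the function $\ell$ has a finite limit with imaginary part $\pm\pi$. So $F_\alpha/\Phi=1/((\alpha-m)\ell)$ has a non-real limit there. By (N3), $\bar\sigma$ is absolutely continuous on $X^\circ$.

By (a), $\sigma_\alpha(X^\circ)=0$. So by (N1) the function $n=(\alpha-m)F_\alpha$ has a real non-zero limit almost everywhere on $X^\circ$, and there $\Im\Phi(\lambda+i0)=\pi|n(\lambda+i0)|$. Finally, $X_\alpha\cup X_\beta$ is $\bar\sigma$-null by (a). It is also Lebesgue-null by (N1), since on it $F_\alpha/F_\beta$ tends to $\infty$ or $0$.
\end{proof}

Let $\cG=\int^\oplus\cG(t)\,d\rho(t)$ be a spectral representation of $T$, with a finite measure $\rho$. Let $\mathfrak H$ be the Hilbert space of measurable functions $\phi(\lambda,t)\in\cG(t)$ that are square integrable with respect to $d\sigma_t(\lambda)\,d\rho(t)$. The next lemma is the usual functional model \cite{DM,MM}, written in the fibres of $T$.

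\begin{lemma}\label{lem-model}
There is a unitary map $\cF:\cH\to\mathfrak H$ with
\[
\big(\cF\gamma(z)\xi\big)(\lambda,t)=\frac{\mu_t(z)}{z-\lambda}\,\xi(t),\qquad z\notin\RR,\quad\xi\in\cG,
\]
and it transforms $H$ into multiplication by $\lambda$.
\end{lemma}

\begin{proof}
Put $\tilde\gamma(z):=\gamma(z)M(z)^{-1}$. Since $\Gamma'\tilde\gamma(z)=\Id$, we have
\begin{equation}\label{eq-tg}
\tilde\gamma(z)-\tilde\gamma(\zeta)=(z-\zeta)(H-z)^{-1}\tilde\gamma(\zeta).
\end{equation}
By \eqref{eq-M}, $\tilde\gamma(\zeta)^*\tilde\gamma(z)$ acts in $\cG(t)$ as multiplication by
\[
\frac{F_t(z)-F_t(\bar\zeta)}{z-\bar\zeta}=b_t+\int\frac{d\sigma_t(\lambda)}{(\lambda-z)(\lambda-\bar\zeta)}.
\]
By \eqref{eq-tg}, $\tilde\gamma(iy)=(H-i)(H-iy)^{-1}\tilde\gamma(i)\to0$ strongly as $y\to\infty$. So $b_t=0$ for $\rho$-almost all $t$, and $\tilde\gamma(z)\xi\mapsto\xi(t)/(z-\lambda)$ extends to an isometry $\cF$.

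If $\phi$ is orthogonal to its range, then for almost every $t$ the Cauchy transform of $\phi(\cdot,t)\sigma_t$ vanishes on a dense subset of $\CC\setminus\RR$. Hence $\phi=0$. By \eqref{eq-tg}, $\cF$ transforms $(H-z)^{-1}$ into multiplication by $(\lambda-z)^{-1}$.
\end{proof}

Split $X$ into $X':=\{w>0\}$ and $X'':=\{w=0\}$. Let $\rho=\rho'(t)\,dt+\rho_{\rm s}$ be the Lebesgue decomposition of $\rho$, and define a measure on $X$ by $\nu(\Omega):=\int\sigma_t(\Omega)\,d\rho(t)$.

\begin{theorem}\label{th-nogap}
Let $S$ be simple and let \textup{(F)} hold. No assumption is made on $\spec H^0$.
\begin{itemize}
\item[\rm(a)] The map
\[
E_H(X)\gamma(z)\xi\ \mapsto\ \frac{m(z)-m(\lambda)}{n(z)(z-\lambda)}\,\xi\big(m(\lambda)\big)
\]
extends to a unitary equivalence between $H_X$ and multiplication by $\lambda$ in $\int_X^\oplus\cG(m(\lambda))\,d\nu(\lambda)$. So the multiplicity of $H$ at $\lambda\in X$ is that of $T$ at $m(\lambda)$. The absolutely continuous part, the singular part and the atoms of $\nu$ are
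\[
|n(\lambda+i0)|\,\rho'\big(m(\lambda)\big)\,d\lambda,\qquad\int\sigma_t\,d\rho_{\rm s}(t),\qquad\nu(\{\lambda\})=w(\lambda)\,\rho\big(\{m(\lambda)\}\big).
\]
\item[\rm(b)] The set $X'$ is a countable disjoint union of Borel sets on which $m$ is injective. For every Borel set $\Omega\subset X'$ on which $m$ is injective, the limit
\[
U=\slim_{\eps\to0+}\int_\Omega\sqrt{w(\lambda)}\,\gamma(\lambda+i\eps)\,dE_T\big(m(\lambda)\big)
\]
exists and is unitary from $\ran E_T(m(\Omega))$ onto $\ran E_H(\Omega)$. For all Borel sets $\Omega'\subset\Omega$ one has $E_H(\Omega')=UE_T(m(\Omega'))U^*$.
\item[\rm(c)] $H_{X''}$ has no eigenvalues, and $m(H_{X''})$ is unitarily equivalent to the sum of infinitely many copies of $T_Y$, where $Y:=\{t:\sigma_t(X'')>0\}$.
\item[\rm(d)] Let $Q_t$ be multiplication by $\lambda$ in $L^2(\RR\setminus X,\sigma_t)$, and fix $\tau\in(\alpha,\beta)$. Then $H_{\RR\setminus X}$ is unitarily equivalent to
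\[
\big(Q_\alpha\otimes\Id_{\ker(T-\alpha)}\big)\oplus\big(Q_\tau\otimes\Id_{\ran E_T((\alpha,\beta))}\big)\oplus\big(Q_\beta\otimes\Id_{\ker(T-\beta)}\big).
\]
\end{itemize}
The integral in \textup{(b)} means the improper Riemann--Stieltjes integral $\int_\RR\gamma(\lambda+i\eps)\sqrt{w(R)}\,dE_R(\lambda)$, where $R:=(m\uhr\Omega)^{-1}(T_{m(\Omega)})$.
\end{theorem}

\begin{proof}
(a) By Lemma \ref{lem-meas}(a), the measure $d\sigma_t(\lambda)\,d\rho(t)$ on $X\times[\alpha,\beta]$ is carried by the graph $t=m(\lambda)$. Its projection to $X$ is $\nu$. So Lemma \ref{lem-model} gives the unitary equivalence, and the formula for the atoms follows as well. By Lemma \ref{lem-meas}(a,c), for $\Omega\subset X$,
\[
\int\sigma_t(\Omega)\rho'(t)\,dt=\int\!\!\int_\Omega\rho'(m(\lambda))\,d\sigma_t(\lambda)\,dt=\int_\Omega\rho'(m(\lambda))\,|n(\lambda+i0)|\,d\lambda.
\]
Let $Y_0$ be a Lebesgue-null Borel set carrying $\rho_{\rm s}$. On $X$ the measure $\int\sigma_t\,d\rho_{\rm s}$ is carried by $m^{-1}(Y_0)$. As $\sigma_t(m^{-1}(Y_0))=0$ for $t\notin Y_0$, this set is Lebesgue-null by Lemma \ref{lem-meas}(c).

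(b) Each set $X'\cap X_t$ consists of atoms of $\sigma_t$ and is therefore countable. By the Lusin--Novikov theorem, a Borel function with countable fibres is injective on each piece of a countable Borel partition. By the Lusin--Souslin theorem, an injective Borel function has a Borel range and a Borel inverse. See \cite[Sections 15 and 18]{Kec} for both.

For $t\in m(\Omega)$ let $\lambda_t$ be the point of $\Omega\cap X_t$, and put $w_t:=w(\lambda_t)$ and $z_t:=\lambda_t+i\eps$. The map $z\mapsto\mu_t(z)/(z-\cdot)\in L^2(\sigma_t)$ is locally Lipschitz for $\Im z>0$, uniformly in $t$, and $w$ is locally bounded. So the Riemann--Stieltjes sums converge on bounded intervals. In the model $\mathfrak H$ the integral acts as
\[
\xi\mapsto g_{\eps,t}(\lambda)\,\xi(t),\qquad g_{\eps,t}(\lambda):=\sqrt{w_t}\,\frac{\mu_t(z_t)}{z_t-\lambda}.
\]
Since $\eps\Im F_t(z_t)\ge w_t$, we have
\[
\|g_{\eps,t}\|^2_{L^2(\sigma_t)}\le\frac{w_t\Im F_t(z_t)}{\eps|F_t(z_t)|^2}\le\frac{w_t}{\eps\Im F_t(z_t)}\le1.
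\]
In particular, the improper integral converges strongly. The function $g_t:=w_t^{-1/2}1_{\{\lambda_t\}}$ has norm one in $L^2(\sigma_t)$, and
\[
\langle g_t,g_{\eps,t}\rangle=\frac{w_t\,\mu_t(\lambda_t+i\eps)}{i\eps}\to1\qquad(\eps\to0+).
\]
Hence $g_{\eps,t}\to g_t$. By dominated convergence $U$ exists, and $\cF U\xi=g_t(\lambda)\xi(t)$. By Lemma \ref{lem-meas}(a), $L^2(\Omega,\sigma_t)$ is spanned by $g_t$ for $t\in m(\Omega)$ and is trivial for other $t$. This proves (b).

(c) By Lemma \ref{lem-meas}(a), $\sigma_t$ has no atoms in $X''$. So $L^2(X'',\sigma_t)$ is infinite-dimensional for $t\in Y$ and trivial otherwise. By the same lemma, $m(H_{X''})$ is multiplication by $t$ in $\int^\oplus L^2(X'',\sigma_t)\otimes\cG(t)\,d\rho(t)$. The absence of eigenvalues follows from (a).

(d) By Lemma \ref{lem-meas}(b), the measures $\sigma_t$, $\alpha<t<\beta$, are equivalent on $\RR\setminus X$. By (N2) a jointly measurable density $d\sigma_t/d\sigma_\tau$ on this set is
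\[
p(\lambda,t):=\limsup_{j\to\infty}\frac{\Im F_t(\lambda+i/j)}{\Im F_\tau(\lambda+i/j)}.
\]
Multiplication by $\sqrt p$ maps the part of $\mathfrak H$ over $(\RR\setminus X)\times(\alpha,\beta)$ unitarily onto $L^2(\RR\setminus X,\sigma_\tau)\otimes\ran E_T((\alpha,\beta))$, and it commutes with multiplication by $\lambda$. The fibres $t=\alpha$ and $t=\beta$ give the other two summands.
\end{proof}

\begin{remark}
In the situation of Theorem \ref{th-P} one has $w=n/m'$ on $X\cap J$ and $E_H(J\setminus X)=0$. Part (b) with $\Omega=X\cap J$ is then the formula of that theorem.
\end{remark}

\section{Applications}

\subsection{Direct sums}

Let $S$ be a direct sum of copies of a simple symmetric operator with deficiency indices $(1,1)$ and Weyl function $m$. Couple the copies by the condition $\Gamma'f=T\Gamma f$, with $T$ bounded and self-adjoint. In the triplet $(\cG,\Gamma,\Gamma'-T\Gamma)$ the Weyl function is $m(z)-T$. This is the array of quantum dots considered in \cite{P13}, where the spectrum of a single dot has to be excluded. Theorem \ref{th-nogap}, with $n=1$, covers this set too, even when it is the whole line. On $X$ the absolutely continuous and singular parts of $T$ produce those of $H$, and the multiplicities agree.

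The finer correspondence of point and singular continuous spectra, valid in gaps \cite{BGP}, fails on $X''$. Let $F$ be the Nevanlinna function of the periodically repeated Cantor measure, without linear term, and put $m:=-1/F$. The limit $m(i\infty)$ is finite and non-real, so $m$ is the Weyl function of a simple densely defined symmetric operator \cite{DM}. For $\cG=\CC$ and $T=0$, the measure $\sigma_0$ is the periodic Cantor measure, and it is carried by $X''$. The single eigenvalue of $T$ thus produces a purely singular continuous operator $H$.

\subsection{Differential operators on networks}

Consider a connected locally finite graph without loops or multiple edges, with vertex set $\cV$ and edge lengths $0<\ell_-\le\ell_{xy}\le\ell_+<\infty$. Let $L$ be the Laplacian with continuity and Kirchhoff conditions, and let $S$ be its restriction to the functions vanishing on $\cV$. Take $\cG=\ell^2(\cV,\deg)$. Let $\Gamma f$ be the vector of vertex values of $f$, and let $\Gamma'f(x)$ be the sum of the outgoing derivatives at $x$ divided by $\deg x$. The trace estimates on the edges are uniform, so the proof given for unit lengths in \cite{LP} shows that this is a boundary triplet. Its Weyl function
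\[
\big(M(z)\xi\big)(x)=\frac{\sqrt z}{\deg x}\sum_{y\sim x}\frac{\xi(y)-\xi(x)\cos(\sqrt z\,\ell_{xy})}{\sin(\sqrt z\,\ell_{xy})}
\]
does not in general satisfy (F) when the lengths differ. Theorem \ref{th-gap} applies nevertheless.

\begin{corol}
Let $J$ be an open interval containing none of the points $(\pi k/\ell_{xy})^2$, $k\geq1$, for example $J=(-\infty,\pi^2/\ell_+^2)$. Then $L_J=URU^*$ with $U=\int_J\gamma(\lambda)K\,dE_R(\lambda)$, where $R$ is a self-adjoint operator in a closed subspace of $\ell^2(\cV,\deg)$ commuting with all length-preserving automorphisms of the graph. Conversely, every bounded self-adjoint operator in $\ell^2(\cV,\deg)$ with spectrum in $J$ is the parameter of exactly one self-adjoint extension of $S$. This extension commutes with every such automorphism that commutes with its parameter.
\end{corol}

For an example without gaps at positive energies, take a $d$-regular graph with unit lengths and transition operator $P$. Attach to each vertex, with Kirchhoff conditions, a half-line carrying one and the same Schr\"odinger operator with a bounded potential and Weyl--Titchmarsh function $\theta$. The same boundary maps, with the new derivative included and the weight $d$ kept, give
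\[
M(z)=\frac{\sqrt z}{\sin\sqrt z}\big(P-\cos\sqrt z\big)+\frac{\theta(z)}d.
\]
So (F) holds with
\[
T=P,\qquad n(z)=-\frac{\sin\sqrt z}{\sqrt z},\qquad m(z)=\cos\sqrt z-\frac{\theta(z)}d\,\frac{\sin\sqrt z}{\sqrt z}.
\]
The spectrum of $H^0$ contains that of the half-line operator, which may cover $[0,\infty)$ and be of any type. For the lattice $\mathbb Z^k$ the operator $P$ is purely absolutely continuous, and $\rho'>0$ almost everywhere on $[-1,1]$. Theorem \ref{th-nogap}(a) then shows, for every such potential, that the simple part of the coupled operator is purely absolutely continuous on $X=\{\lambda:m(\lambda+i0)\in[-1,1]\}$, with a spectral measure equivalent to Lebesgue measure on $X$.

\end{document}
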